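\documentclass{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}

\begin{document}

\title{Positive Energy and Constraints on Lorentz Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on Lorentz violation in gravity are usually quoted for the
Einstein-aether model or for low energy Ho\v{r}ava gravity. The
nonlinear energy of these theories has been known to be positive only
for special initial data. We prove a positive energy theorem that
allows any twist and expansion of the aether and any slice that is
spacelike for all modes. It covers the entire observationally allowed
parameter space with $c_1+c_4\gtrsim10^{-14}$. Conversely, we show that
the energy is unbounded below if an aether mode or a matter species is
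too slow compared with gravitational waves. For Ho\v{r}ava gravity the
two results give a necessary and sufficient condition. Requiring a
ground state therefore constrains the limiting speed of every species,
whether or not it has been observed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Lorentz violation can be made compatible with general relativity by
letting the preferred frame be dynamical. The standard framework is the
Einstein-aether model~\cite{JM01}, in which a unit timelike vector
couples to the metric. If the vector is required to be hypersurface
orthogonal, one obtains the low energy limit of Ho\v{r}ava
gravity~\cite{Horava}. Mattingly's review~\cite{Review} collected the
early limits on the aether couplings. Gravitational waves and pulsar
timing have since tightened them greatly~\cite{Oost,Gupta,Kidnew}.

These limits combine observation with a stability requirement, which is
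imposed only on the linearized theory~\cite{JM04,Eling}. The review
pointed out that no positive energy theorem was available, because the
aether stress tensor need not satisfy the dominant energy condition. It
has therefore been unclear whether the theories that survive the tests
have a ground state.

The strongest result so far is due to Garfinkle and
Jacobson~\cite{GJ}. They proved positivity when the aether is orthogonal
to a maximal slice, so that its twist and expansion vanish there. They
expected that maximality could be dropped, and they left the case with
twist open. Bellor\'in, Restuccia and Sotomayor~\cite{BRS} treated
Ho\v{r}ava data obeying an extra positivity condition on the metric and
its momentum.

More is known when gravity is switched off. A Maxwell type kinetic term
admits negative energy~\cite{Clayton}, while a sigma model term does
not~\cite{CDGT}. In two dimensions a superluminal aether has nonnegative
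energy on slices that are spacelike for its waves~\cite{DS}. Donnelly
and Jacobson~\cite{DJ} argued that such slices are the appropriate ones
in general, and we adopt their criterion.

Here we treat the full gravitating theory. The energy is positive if
nothing propagates more slowly than the spin-2 graviton. It is unbounded
below if something is slower by more than an explicit margin, which is of
the order of the couplings. The positivity proof builds on the spinor
method of Witten and Nester~\cite{Witten,PT} and on a field redefinition
of Foster~\cite{Foster05}. The new step is an algebraic inequality that
takes the place of the dominant energy condition.

Section~\ref{sec:general} describes the framework and states the
theorems. They are proved in sections~\ref{sec:pos} and~\ref{sec:neg},
and compared with observation in section~\ref{sec:constraints}. We use
signature $(-+++)$ and set the speed of light to one. Greek indices refer
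to spacetime and $i,j$ to the initial slice.

\section{General considerations}\label{sec:general}

\subsection{The aether model}

Let $u^\al$ be the aether and $h_{\al\be}=g_{\al\be}+u_\al u_\be$. Any
tensor with $B_{\al\be}u^\be=0$, in particular
$B_{\al\be}=\nabla_\al u_\be$, splits into shear, expansion, twist and
acceleration:
\[
B_{\al\be}=\si_{\al\be}+\tfrac13\theta h_{\al\be}+\om_{\al\be}-u_\al a_\be .
\]
Define
\begin{align*}
J^{\al\be}&=c_\si\si^{\al\be}+\tfrac13c_\theta\theta h^{\al\be}
 +c_\om\om^{\al\be}-c_au^\al a^\be,\\
Q(B)&=J^{\al\be}B_{\al\be}
 =c_\si\si^2+\tfrac13c_\theta\theta^2+c_\om\om^2-c_aa^2 .
\end{align*}
The action is
\begin{equation}\label{eq:action}
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\bigl(R-Q(\nabla u)\bigr)+S_m .
\end{equation}
In terms of the usual coefficients, $c_\si=c_1+c_3$, $c_\om=c_1-c_3$,
$c_\theta=c_\si+3c_2$ and $c_a=c_1+c_4$~\cite{Twist}. The spin-2, spin-1
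and spin-0 speeds in the aether frame are~\cite{JM04,Twist}
\begin{equation}\label{eq:speeds}
s_2^2=\frac1{1-c_\si},\qquad
\frac{s_1^2}{s_2^2}=\frac{c_\si+c_\om-c_\si c_\om}{2c_a},\qquad
\frac{s_0^2}{s_2^2}=\frac{(1-q^2)(2-c_a)}{3c_a},
\end{equation}
where
\[
q=\sqrt{\frac{2(1-c_\si)}{2+c_\theta}} .
\]
The total energy in the asymptotic aether frame is~\cite{Eling,Foster06,GJ}
\begin{equation}\label{eq:mass}
M=\frac1{16\pi G}\oint_\infty
\bigl(\partial_jg_{ij}-\partial_ig_{jj}-2c_aa_i\bigr)\,dS^i .
\end{equation}
Ho\v{r}ava gravity has the same action and energy. It has no spin-1
mode, and $c_\om$ plays no role in it.

\subsection{Rescaling the light cone}\label{sec:rescale}

For a constant $w>0$, the null cone of
$g^{(w)}_{\al\be}=h_{\al\be}-w^2u_\al u_\be$ corresponds to speed $w$ in
the aether frame. Written in terms of $g^{(w)}_{\al\be}$ and $u^\al/w$,
the action keeps the form (\ref{eq:action})~\cite{Foster05}. The new
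constants are $\tilde G=wG$, $\tilde c_a=c_a$ and
\begin{equation}\label{eq:tilde}
1-\tilde c_\si=w^2(1-c_\si),\quad
2+\tilde c_\theta=w^2(2+c_\theta),\quad
1-\tilde c_\om=\frac{1-c_\om}{w^2}.
\end{equation}
All speeds are divided by $w$, while $q$ and the covector $a_\al$ are
unchanged.

\subsection{A simple example}

A flat space example suggests why speeds should matter. Take a quantum
with $E=s|p|$ in the local aether frame, in a region where the aether
moves with speed $V$ relative to the aether at infinity. If the quantum
travels against the flow, its conserved energy is
$(s-V)|p|/\sqrt{1-V^2}$. This is negative when $V>s$ (see for
example~\cite{DGNR}). With gravity there is no global inertial frame in
which to define $V$, and the boosted region itself gravitates. The
example is therefore only motivation, and the proofs do not use it.

\subsection{Assumptions}

\textbf{Couplings.} We take $0<c_a<2$, $c_\theta>-2$ and
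$s_0^2,s_1^2,s_2^2>0$. This is the linearly stable range in which the
Newtonian and cosmological gravitational constants are both positive.
In this range $0<q<1$.

\medskip\noindent
\textbf{Matter.} There are finitely many species $A$, possibly none.
Each has a limiting speed $s_A$, couples minimally to $g^{(s_A)}$, and
obeys the dominant energy condition in that metric. In the notation
of~\cite{Review}, $s_A^2=1+f^{(2)}_A$. In Theorem~2 each species is
allowed to occur as dust.

\medskip\noindent
\textbf{Initial data.} The fields are smooth and satisfy the constraint
equations on a connected, oriented slice $\Sigma$ without boundary. The
slice is the union of a compact set and an asymptotically flat end. In
the end $\Sigma=\{t=0\}$, and the $k$th derivatives of $g-\eta$ and
$u-\partial_t$ are $O(r^{-p-k})$ for $k\le2$ and some $p>1/2$. The matter
energy and momentum densities are integrable.

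\medskip\noindent
\textbf{Spacelike slice.} Write the normal covector as
$n_\al\propto u_\al+v_\al$ with $v\cdot u=0$. We require $|v|<1/s$ for
each of the speeds $s=s_0,s_1,s_2,s_A$, which says that $\Sigma$ is
spacelike for every mode. In Ho\v{r}ava gravity $\Sigma$ is a leaf of the
preferred foliation, so $v=0$.

\medskip
These assumptions are preserved by the rescaling of
section~\ref{sec:rescale}. The rescaling changes $g_{ij}$ by
$(1-w^2)u_iu_j=O(r^{-2p})$, so it also preserves $GM$.

\subsection{Energy theorems}

The results involve two conditions on $w$, expressed through the
couplings (\ref{eq:tilde}):
\begin{align}
&\tilde c_\si>0,\quad \tilde c_\theta>0,\quad
\frac2{\tilde c_\si}+\frac1{\tilde c_\theta}\le\frac3{c_a},\tag{S}\\
&\tilde c_\si>0,\quad \tilde c_\om>0,\quad
\frac1{\tilde c_\si}+\frac1{\tilde c_\om}\le\frac2{c_a}.\tag{V}
\end{align}

\noindent
\textbf{Theorem 1:} Suppose that some $w$ satisfies (S), (V) and
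$w\le s_A$ for all $A$. Then $M\ge0$ for all initial data. If (S) and
(V) are strict, $M=0$ only if the data are locally those of flat
spacetime with a constant aether. In Ho\v{r}ava gravity (V) may be
omitted.

\medskip\noindent
\textbf{Theorem 2:} (a) Suppose that no $w$ satisfies both (S) and
$w\le s_A$ for all $A$. Then, in both theories, $M$ takes every negative
value on spherically symmetric data on $\mathbb R^3$. If (S) has no
solution at all, the data can be taken to be vacuum.

(b) Consider the aether model with at least one matter species. If no
$w$ satisfies (S), $w\le s_1$ and $w\le s_A$ for all $A$, then $M$ takes
every negative value on data on $\mathbb R^3$.

\medskip
The conditions become more transparent when written in terms of speeds.

\medskip\noindent
\textbf{Corollary 1:} The energy is nonnegative whenever
\begin{equation}\label{eq:suff}
\frac{s_0^2}{s_2^2}\ge\frac{2-c_a}{2+c_a},\qquad
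\frac{s_1^2}{s_2^2}\ge1-\frac{c_a}2,\qquad
\frac{s_A^2}{s_2^2}\ge1-c_a .
\end{equation}
In particular, it is nonnegative if no speed is less than $s_2$.

\medskip\noindent
\textbf{Corollary 2:} Consider Ho\v{r}ava gravity, or the aether model
with $s_1\ge s_2$. Let matter be absent or have $s_A\ge s_2$. Then
$M\ge0$ for all data if and only if
\begin{equation}\label{eq:sharp}
\frac{s_0}{s_2}\ge\frac{1+2q}3 .
\end{equation}
When (\ref{eq:sharp}) fails, $M$ is unbounded below already in vacuum.

\section{Positive energy}\label{sec:pos}

In sections~\ref{sec:con}--\ref{sec:dirac} we use the metric $g^{(w)}$ of
Theorem~1 and drop the tildes. Thus (S) and (V) hold for the couplings
themselves, and $s_A\ge1$. Since $s_2>1$, the slice is spacelike for this
metric. Its future unit normal is $n=\Gamma(u+v)$ with
$\Gamma=(1-v^2)^{-1/2}$. We write $D_i$ for its intrinsic derivative and
$K_{ij}=\nabla_in_j$ for its extrinsic curvature.

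\subsection{Constraint equations}\label{sec:con}

Vary the vierbein by $\de e^I_\al=e^I_\be X^\be{}_\al$, holding the frame
components of $u$ fixed. This produces all variations of the metric and
the unit aether. The frame components of $B=\nabla u$ change by
\[
\de B_{\al\be}=-X_{\ga\al}B^\ga{}_\be+
\bigl(\nabla_\ga X_{(\al\be)}-\nabla_\be X_{(\al\ga)}
-\nabla_\al X_{[\be\ga]}\bigr)u^\ga ,
\]
and $\de Q=2J^{\al\be}\de B_{\al\be}$. Define the matter stress tensor by
$\de S_m=\int\sqrt{-g}\,T^\al{}_\be X^\be{}_\al$. Integration by parts
gives the field equations
\begin{equation}\label{eq:field}
G^{\al\be}=t^{\al\be}+\nabla_\ga U^{\ga\al\be}+8\pi G\,T^{\al\be},
\end{equation}
where
\begin{align*}
t^{\al\be}&=J^{\al\ga}B^\be{}_\ga-\tfrac12g^{\al\be}Q,\\
U^{\ga\al\be}&=u^\ga J^{(\al\be)}-u^\al J^{(\ga\be)}+J^{[\ga\al]}u^\be .
\end{align*}

The tensor $U$ is antisymmetric in its first two indices, so
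$W^{\ga\be}=n_\al U^{\ga\al\be}$ is tangent to $\Sigma$ in the index
$\ga$. The constraints are the contraction of (\ref{eq:field}) with
$n_\al$ (cf.~\cite{JacobsonIV}). For any vector field $\xi$ along
$\Sigma$ they read
\begin{equation}\label{eq:con}
G_{\al\be}n^\al\xi^\be=t(n,\xi)+D_i(W^{i\be}\xi_\be)
-W^{i\be}\nabla_i\xi_\be+8\pi G\,T(n,\xi),
\end{equation}
where $t(n,\xi)=t^{\al\be}n_\al\xi_\be$, and similarly for other tensors.

The same $X^\be{}_\al$ describes the variation for every rescaled metric.
Hence the constraints and the density $\sqrt{-g}\,T^\al{}_\be$ do not
depend on $w$. A future null $\xi$ is causal for every matter metric,
because $s_A\ge1$. Therefore $T(n,\xi)\ge0$ for such $\xi$.

\subsection{The spinor identity}

Let $\psi$ be a two component spinor on $\Sigma$ and $\tau^i$ the Pauli
matrices of an orthonormal frame $e_i$. Put
\[
\tau^\al=n^\al+e_i^\al\tau^i,\qquad
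\xi^\al=\psi^\dagger\tau^\al\psi,\qquad
Z_i=\nabla_i\psi=D_i\psi+\tfrac12K_{ij}\tau^j\psi .
\]
Then $\xi$ is future null and
$\nabla_i\xi_\be=2\,{\rm Re}\,\psi^\dagger\tau_\be Z_i$. Witten's
identity~\cite{Witten,PT} is
\[
D_iV^i=N(Z)+\tfrac12G_{\al\be}n^\al\xi^\be ,
\]
with
\[
V^i={\rm Re}\,\psi^\dagger(Z^i-\tau^i\tau^jZ_j),\qquad
N(Z)=Z_i^\dagger Z_i-|\tau^iZ_i|^2 .
\]
Substituting (\ref{eq:con}) gives
\begin{equation}\label{eq:witten}
D_i\bigl(V^i-\tfrac12W^{i\be}\xi_\be\bigr)=I(B,Z)+4\pi G\,T(n,\xi),
\end{equation}
where
\begin{equation}\label{eq:I}
I(B,Z)=N(Z)+\tfrac12t(n,\xi)
-{\rm Re}\bigl(W^{i\be}\psi^\dagger\tau_\be Z_i\bigr).
\end{equation}
The matrix $\de_{ij}-\tau_i\tau_j$ of $N$ has inverse
$\de_{ij}-\frac12\tau_i\tau_j$, so we can complete the square:
\begin{equation}\label{eq:square}
I=N(Z+\mathcal A\psi)+\mathcal E(B),\qquad
\mathcal A_i=-\tfrac12\bigl(\de_{ij}-\tfrac12\tau_i\tau_j\bigr)W^{j\be}\tau_\be .
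\end{equation}
The remainder $\mathcal E(B)=\frac12t(n,\xi)-N(\mathcal A\psi)$ is
quadratic in $B$ and contains no derivative of $\psi$.

\subsection{Positivity of the remainder}

\textbf{Lemma:} $\mathcal E(B)\ge0$. If (S) and (V) are strict and
$\psi\neq0$, equality implies $B=0$.

\medskip
To prove this, fix a point and normalize $|\psi|=1$, so that
$n\cdot\xi=-1$. Regard $I$ as a quadratic form on the 24 dimensional real
space of all pairs $(B,Z)$ with $B_{\al\be}u^\be=0$. We will show that
$I\ge0$ on a subspace of codimension four. Since $N$ already has four
negative directions, none will be left for $\mathcal E$.

\paragraph{Splitting the form}
The spinors $\tau^j\psi$ and $i\psi$ are a real orthonormal basis of
$\mathbb C^2$. We can therefore write, uniquely,
\[
Z_i=\bigl(\tfrac12\ka_{ij}\tau^j+i\chi_i\bigr)\psi
\]
with $\ka$ and $\chi$ real. Impose the three linear conditions that $\ka$
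be symmetric, and view $\ka$ as a spacetime tensor tangent to $\Sigma$.
Then $\tau^iZ_i=(\frac12{\rm tr}\,\ka+i\chi_j\tau^j)\psi$, and
\begin{equation}\label{eq:Nk}
4N(Z)=|\ka|^2-({\rm tr}\,\ka)^2,\qquad
2\,{\rm Re}\,\psi^\dagger\tau_\be Z_i=C_{i\be\de}\xi^\de,
\end{equation}
where $C_{\ga\be\de}=n_\be\ka_{\ga\de}-\ka_{\ga\be}n_\de$.

Next write $B=\hat B+B^\circ$ with
\[
\hat B_{\ga\be}=C_{\ga\be\de}u^\de+n_\ga Y'_\be,\qquad
\xi^\ga B^\circ_{\ga\be}=0 .
\]
The second equation fixes $Y'$, which is orthogonal to $u$. Let $J$ be
the tensor built from the full $B$. We have
$Q(B)=Q(B^\circ)+2J^{\ga\be}\hat B_{\ga\be}-Q(\hat B)$ and
$\xi^\ga B_{\ga\be}=\xi^\ga\hat B_{\ga\be}$. It follows that
\begin{equation}\label{eq:tsplit}
2t(n,\xi)=Q(B^\circ)-Q(\hat B)
+2\bigl(J^{\ga\be}+\xi^\ga n_\al J^{\al\be}\bigr)C_{\ga\be\de}u^\de .
\end{equation}
The vector $Y'$ drops out of the last term because the bracket vanishes
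when contracted with $n_\ga$.

Now use
\begin{gather*}
C_{\ga\be\de}u^\de=n_\be(\ka u)_\ga+\Gamma\ka_{\ga\be},\qquad
C_{\ga\be\de}\xi^\de=n_\be(\ka\xi)_\ga+\ka_{\ga\be},\\
W^{\ga\be}=u^\ga n_\al J^{(\al\be)}+\Gamma J^{(\ga\be)}
+J^{[\ga\al]}n_\al u^\be .
\end{gather*}
These show that
$(J^{\ga\be}+\xi^\ga n_\al J^{\al\be})C_{\ga\be\de}u^\de$ and
$W^{\ga\be}C_{\ga\be\de}\xi^\de$ are both equal to
\[
\Gamma J^{\ga\be}\ka_{\ga\be}+J(\ka u,n)+\Gamma J(n,\ka\xi)
+J(n,n)\,\ka(u,\xi).
\]
The cross terms therefore cancel when (\ref{eq:Nk}) and
(\ref{eq:tsplit}) are inserted in (\ref{eq:I}). What remains is
\begin{equation}\label{eq:split}
4I=Q(B^\circ)+\mathcal K,\qquad
\mathcal K=|\ka|^2-({\rm tr}\,\ka)^2-Q(\hat B).
\end{equation}

\paragraph{The gradient term}
Write $\xi\propto u+m$, with $m$ a unit vector orthogonal to $u$. Choose
axes in the aether frame with the third along $m$, and let $\perp$ denote
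the other two components. The condition $\xi^\ga B^\circ_{\ga\be}=0$
says that the parts of $B^\circ$ obey
\[
a_3=-(\si_{33}+\tfrac13\theta),\qquad
a_\perp=-(\si_{3\perp}+\om_{3\perp}).
\]
The Cauchy--Schwarz inequality gives
\begin{align*}
a_3^2&\le\frac13\Bigl(\frac2{c_\si}+\frac1{c_\theta}\Bigr)
\bigl(\tfrac32c_\si\si_{33}^2+\tfrac13c_\theta\theta^2\bigr),\\
|a_\perp|^2&\le\frac12\Bigl(\frac1{c_\si}+\frac1{c_\om}\Bigr)
\bigl(2c_\si|\si_{3\perp}|^2+2c_\om|\om_{3\perp}|^2\bigr).
\end{align*}
Also $\si^2\ge\frac32\si_{33}^2+2|\si_{3\perp}|^2$ and
$\om^2\ge2|\om_{3\perp}|^2$. Hence (S) and (V) imply $Q(B^\circ)\ge0$.
When they are strict, equality requires $B^\circ=0$.

\paragraph{The kinetic term}
Let $k_{\al\be}$ be the unique symmetric tensor that is orthogonal to $u$
and agrees with $\ka$ on vectors tangent to $\Sigma$. The tensors
$\hat B$ and $\Gamma k$ agree on pairs of such vectors, and both vanish
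when the second argument is $u$. Consequently
\[
\hat B_{\ga\be}=\Gamma\bigl[k_{\ga\be}+(u_\ga+v_\ga)Y_\be\bigr]
\]
for some $Y$ orthogonal to $u$.

This time choose the third axis along $v$, and write $v$ for its length.
Let $k_T$ and $k_{TF}$ be the trace and the trace free part of the
transverse $2\times2$ block of $k$. An orthonormal frame of $\Sigma$
consists of the two transverse axes and $\Gamma(e_3+vu)$, so
\[
\Gamma^{-2}\bigl[|\ka|^2-({\rm tr}\,\ka)^2\bigr]
=(1-v^2)\bigl(|k_{TF}|^2-\tfrac12k_T^2\bigr)+2|k_{3\perp}|^2-2k_Tk_{33}.
\]
With $k_L=k_{33}+vY_3$ we also have
\begin{align*}
\Gamma^{-2}Q(\hat B)={}&c_\si\bigl(|k_{TF}|^2+\tfrac12k_T^2+k_L^2
+2|k_{3\perp}+\tfrac12vY_\perp|^2\bigr)\\
&+c_2(k_T+k_L)^2+\tfrac12c_\om v^2|Y_\perp|^2-c_a|Y|^2 .
\end{align*}
Put $c_{123}=c_\si+c_2=(c_\theta+2c_\si)/3>0$, and note that
\[
2(1+c_2)^2-c_{123}(1+c_\si+2c_2)=(1-c_\si)(2+c_\theta).
\]
Subtracting, completing squares and using (\ref{eq:speeds}), we find
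\begin{align}\label{eq:kin}
\Gamma^{-2}\mathcal K={}&(s_2^{-2}-v^2)|k_{TF}|^2
+c_a(1-v^2s_1^2)|Y_\perp|^2
+\frac{2-c_a}{2c_a}(s_0^{-2}-v^2)k_T^2\nonumber\\
&+2(1-c_\si)\Bigl|k_{3\perp}-\frac{c_\si vY_\perp}{2(1-c_\si)}\Bigr|^2
+c_a\Bigl(Y_3+\frac{vk_T}{c_a}\Bigr)^2\nonumber\\
&-c_{123}\Bigl(k_L+\frac{1+c_2}{c_{123}}k_T\Bigr)^2 .
\end{align}
The first three coefficients are positive precisely because the slice is
spacelike for the three kinds of wave. Only the last square enters
negatively, and we take its vanishing as our fourth linear condition.
Then $\mathcal K\ge0$, with equality only if $\hat B=0$.

\paragraph{Counting dimensions}
By (\ref{eq:split}), $I\ge0$ on the subspace $\mathcal P$ defined by the
four conditions. In the strict case, $I$ vanishes on $\mathcal P$ only
where $B=0$.

Now fix $B\ne0$ and consider the pairs
$(\la B,\,-\la\mathcal A_i\psi+\tau_i\phi)$ with $\la\in\mathbb R$ and
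$\phi\in\mathbb C^2$. They form a five dimensional real space, on which
(\ref{eq:square}) gives
\[
I=\la^2\mathcal E(B)-6|\phi|^2 .
\]
This space contains a nonzero element of $\mathcal P$. That element must
have $\la\neq0$, since otherwise $I<0$. Hence
$\la^2\mathcal E(B)\ge I\ge0$, and in the strict case $I>0$. This proves
the lemma.

\subsection{Proof of Theorem 1}\label{sec:dirac}

Let $\hat\nabla_i=\nabla_i+\mathcal A_i$ and
$\mathcal D=\tau^i\hat\nabla_i$. Equation (\ref{eq:witten}) becomes
\begin{equation}\label{eq:final}
D_i\bigl(V^i-\tfrac12W^{i\be}\xi_\be\bigr)
=|\hat\nabla\psi|^2-|\mathcal D\psi|^2+\mathcal E+4\pi G\,T(n,\xi),
\end{equation}
and the last two terms are nonnegative.

Let $H$ be the space of spinors $\phi$ with $D\phi$ and $\phi/(1+r)$
square integrable. The Riemannian Dirac operator $\tau^iD_i:H\to L^2$ is
Fredholm of index zero~\cite{PT,Bartnik}. The operator $\mathcal D$
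differs from it by a zeroth order term of size $O(r^{-1-p})$. This is a
compact perturbation, so $\mathcal D$ also has index zero.

Integrating (\ref{eq:final}) gives
$\|\mathcal D\phi\|^2\ge\|\hat\nabla\phi\|^2$ for compactly supported
$\phi$, and by density for all $\phi\in H$. An element of the kernel
therefore has $\hat\nabla\phi=0$. If it is not identically zero, it
vanishes nowhere and obeys $|D\ln|\phi||=O(r^{-1-p})$. It is then bounded
away from zero at infinity and cannot lie in $H$. Thus $\mathcal D$ is
invertible.

Take a smooth $\psi_0$ that is a constant unit spinor near infinity.
Since $\mathcal D\psi_0\in L^2$, there is a solution of
$\mathcal D\psi=0$ with $\psi-\psi_0\in H$. As in general
relativity~\cite{PT,Bartnik}, only $\psi_0$ contributes to the flux of
$V^i$ at infinity. The same is true of the new term, because
$W=O(r^{-1-p})$. At infinity $\xi\to n+m$ with $m$ a constant unit vector,
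and $W^{i\be}n_\be=c_aa^i+O(r^{-1-2p})$. The flux through a large sphere
is therefore asymptotic to
\[
\oint\Bigl[\tfrac14(\partial_jg_{ij}-\partial_ig_{jj})-\tfrac12c_aa_i
+\tfrac12(K_{ij}-K\de_{ij}-W_{ij})m^j\Bigr]dS^i .
\]
Adding the identities for two spinors $\psi_\pm$ with opposite $m$ gives
\begin{equation}
8\pi GM=\sum_\pm\int_\Sigma
\Bigl(|\hat\nabla\psi_\pm|^2+\mathcal E_\pm+4\pi G\,T(n,\xi_\pm)\Bigr)\ge0 .
\end{equation}

If $M=0$, both spinors are parallel for $\hat\nabla$ and so are
independent at every point. In the strict case the lemma gives
$\nabla u=0$ on $\Sigma$, and hence $\mathcal A=0$. Bilinears in
$\psi_\pm$ then supply a parallel spacetime frame along $\Sigma$. The
Gauss and Codazzi equations are thus those of a slice of flat spacetime.

Finally, Ho\v{r}ava data on a leaf satisfy (\ref{eq:con}) with $u=n$ for
any value of $c_\om$. The reason is that these constraints come from
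varying only the lapse and shift, which preserves the foliation.
Condition (S) implies $c_\si>2c_a/3$, so (V) holds strictly for large
enough $c_\om$. This completes the proof.

\subsection{The allowed couplings}\label{sec:allowed}

We return to the original metric and trade $w$ for
$\zeta=\tilde c_\si=1-w^2/s_2^2$. By (\ref{eq:speeds}) and
(\ref{eq:tilde}),
\[
\tilde c_\theta=\frac{2(1-q^2-\zeta)}{q^2},\qquad
\tilde c_\om=\frac{2c_as_1^2/s_2^2-\zeta}{1-\zeta}.
\]
Condition (S) becomes
\begin{equation}\label{eq:S}
0<\zeta<1-q^2,\qquad
\frac2\zeta+\frac{q^2}{2(1-q^2-\zeta)}\le\frac3{c_a}.
\end{equation}
For $0<\zeta<1$, condition (V) is equivalent to
\begin{equation}\label{eq:V}
\frac{s_1^2}{s_2^2}\Bigl[1-\Bigl(1-\frac{c_a}\zeta\Bigr)^2\Bigr]
\ge1-\frac{c_a}2 .
\end{equation}

For Corollary~1 take $\zeta=c_a$. Then (S) says $\tilde c_\theta\ge c_a$,
that is, $1-q^2\ge3c_a/(2+c_a)$. This is the first inequality in
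(\ref{eq:suff}), and it forces $c_a<1$. The other two inequalities are
(\ref{eq:V}) and $w\le s_A$.

For Corollary~2, the function of $\zeta$ in (\ref{eq:S}) is convex. Its
minimum is $(2+q)/\zeta_*$, attained at
\[
\zeta_*=\frac{2(1-q^2)}{2+q},\qquad\mbox{where }\
\tilde c_\theta=\frac{\zeta_*}q .
\]
So (S) is solvable exactly when $c_a\le3\zeta_*/(2+q)$. By
(\ref{eq:speeds}) this is (\ref{eq:sharp}), and necessity follows from
Theorem~2(a).

For sufficiency we must also satisfy (V) when $s_1\ge s_2$. If
$c_a\le\zeta_*$, take $\zeta=c_a$. Then
$\tilde c_\theta\ge\zeta_*/q\ge c_a$, and both conditions hold. If
$\zeta_*<c_a\le3\zeta_*/(2+q)$, take $\zeta=\zeta_*$. Then (\ref{eq:V})
follows from
\[
\Bigl(1-\frac{c_a}{\zeta_*}\Bigr)^2\le\Bigl(\frac{1-q}{2+q}\Bigr)^2
\le\frac{\zeta_*}2<\frac{c_a}2 .
\]
In both cases $w<s_2\le s_A$, so Theorem~1 applies.

\section{Negative energy}\label{sec:neg}

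\subsection{Spherical data}

To prove Theorem~2 we rescale so that $s_2=1$ and $c_\si=0$. Take $u=n$
on $\Sigma$ and put $\pi_{ij}=K_{ij}-(1+c_2)Kh_{ij}$. The constraints
(\ref{eq:con}) reduce to (cf.~\cite{GJ})
\begin{align*}
{}^{(3)}R&=c_a(2D_ia^i+a^2)+|\pi_{TF}|^2
-\tfrac16q^2({\rm tr}\,\pi)^2+16\pi G\rho,\\
D_j\pi^{ij}&=-8\pi G\,j^i .
\end{align*}
Here $\pi_{TF}$ is the trace free part, and $\rho$ and $j^i$ are the
matter energy and momentum densities. Dust of species $A$ realizes any
values with $\rho>s_A|j|$.

Let the spatial metric be $dl^2+r(l)^2d\Omega^2$, with $a$ and $j$ radial.
A radial $a$ is the gradient of the logarithm of a lapse, so the data
serve for Ho\v{r}ava gravity too. Introduce
\[
\nu=\tfrac12c_ara,\qquad x=\frac{dr}{dl}+\nu,\qquad
r\,\pi^i{}_j=-\,{\rm diag}(2y,\ y+\mu,\ y+\mu).
\]
Let a dot denote $d/d\eta=r\,d/dl$, and set $\ep=(1-q^2)/3$ and
$b=(2-c_a)/c_a$. Using ${}^{(3)}R=-4r''/r+2(1-r'^2)/r^2$, the constraints
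become
\begin{align}
\dot x&=\tfrac12(1-x^2+y^2)+\mu y-\tfrac12\ep(\mu+2y)^2
-\tfrac12b\nu^2-4\pi Gr^2\rho,\label{eq:x}\\
\dot y&=(x-\nu)\mu+4\pi Gr^2j,\label{eq:y}
\end{align}
together with $\dot r=(x-\nu)r$. We are free to prescribe
\[
\mu=\la_1y,\qquad\nu=\la_2x,\qquad
4\pi Gr^2\rho=\la_3x^2,\qquad4\pi Gr^2j=\la_4x^2,
\]
with coefficients $\la_k(\eta)$. The data will consist of a core, a shell
and an exterior.

\paragraph{Core}
Take $\la_1=1$ and the other coefficients zero. Then $r=\sinh l$,
$x=\cosh l$, $y=q^{-1}\sinh l$ is a solution. It is a ball in hyperbolic
space with $\pi_{ij}$ a constant multiple of the metric, so it is smooth
at the center. The ratio $z=y/x$ tends to $1/q$ as the ball grows.

\paragraph{Exterior}
Take $\la_1=-2$ and the other coefficients zero. Then $r^2y$ and
$r(1-x^2+y^2)$ are constant. The metric is $dr^2/x^2+r^2d\Omega^2$ and
$a=0$, so
\begin{equation}\label{eq:ext}
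2GM=r\bigl[1-x^2(1-z^2)\bigr].
\end{equation}
If the exterior begins with $x>0$ and the bracket negative, then $x>1$
throughout it. It extends to an asymptotically flat end with
$K_{ij}=O(r^{-3})$. The shell must therefore lower $z$ from $1/q$ to below
one while keeping $x$ large.

\subsection{Slow spin-0 waves and slow matter}\label{sec:shell}

First drop the constant $\frac12$ from (\ref{eq:x}). Choose $\la_1=\la$
and $\la_2=\la/b$. Put $w=1/z$, so that $\zeta=1-z^{-2}$. Then
\begin{equation}\label{eq:z}
\frac{\dot z}x=\frac{z^3}2\,\Phi(\la)+z\la_3+\la_4,
\end{equation}
where
\[
\Phi(\la)=\ep(\la+2)^2-\zeta(2\la+1)-\frac{1-\zeta}b\,\la^2 .
\]
The range $1\le z\le1/q$ corresponds to $0\le\zeta\le3\ep$. The
discriminant of $\Phi$ is $4\Delta/(2-c_a)$, with
\begin{equation}\label{eq:Delta}
\Delta(\zeta)=2\zeta^2-(6\ep+c_a+c_a\ep)\zeta+4c_a\ep .
\end{equation}
At the endpoints, $\Delta(0)=4c_a\ep$ and $\Delta(3\ep)=c_a\ep q^2$ are
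positive. Between them
\[
\frac2\zeta+\frac{q^2}{2(3\ep-\zeta)}-\frac3{c_a}
=\frac{3\Delta}{2c_a\zeta(3\ep-\zeta)} .
\]
Comparison with (\ref{eq:S}) shows that $\Delta>0$ exactly where (S)
fails.

Under the hypothesis of Theorem~2(a), one of two things happens at each
$z\in[1,1/q]$. If (S) fails at $w=1/z$, some $\la$ makes $\Phi<0$, and
$\dot z<0$ with no matter. Otherwise $zs_A<1$ for some species. Ingoing
dust with $s_A<\la_3/|\la_4|<1/z$ and $|\la_4|$ large then gives
$\dot z<0$.

By compactness, finitely many constant choices of the $\la_k$ keep
$\dot z/x$ below a fixed negative number on a neighborhood of $[1,1/q]$.
Meanwhile $\dot x/x^2$ is bounded. Starting from $(x,z)=(1,1/q)$, we
therefore reach some $z\in(0,1)$, with $x$ finite and positive, in a
finite interval of $\eta$.

Now smooth the $\la_k$ on short intervals, joining them to their core and
exterior values. Each matter layer is switched on and off by the square
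of a smooth cutoff. By Gronwall's inequality this moves the endpoint
arbitrarily little.

It remains to restore the constant. End the core at $\cosh l=\Lambda$, and
use the variables $x/\Lambda$, $y/\Lambda$ and $\Lambda\eta$. The exact
equations then differ from the truncated ones only by a term
$1/(2\Lambda^2)$. The initial values converge to those used above as
$\Lambda\to\infty$. For large $\Lambda$ the exact shell thus ends with $x$
of order $\Lambda$ and $1-z^2$ bounded below by a positive constant. The
radius stays positive because $\dot r=(x-\nu)r$. Equation (\ref{eq:ext})
gives $M<0$.

Scaling all lengths by a constant preserves the constraints and multiplies
$M$ by that constant. This proves Theorem~2(a). Making $M$ more negative
in this way also makes the curvature smaller, so the data lie within the
domain of the low energy theory.

\subsection{Slow spin-1 waves}

For part (b) we replace some of the dust by short spin-1 waves. In the
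present frame $s_1^2=c_\om/(2c_a)$. Repeat section~\ref{sec:shell}, now
also allowing a fictitious source with $\rho=-s_1j\ge0$. This source
lowers $z$ wherever $zs_1<1$, so under the hypothesis of (b) we again
obtain $M<0$. Add dust at rest whose density is positive on the support
of the fictitious source, and small enough that $M$ stays negative.

Let $L_1,L_2,L_3$ be the rotational Killing fields. For small $\de$ set
\[
\varphi=\frac l\de,\qquad
F^i=f(l)\sum_{k=1}^3L_k^i\,\frac{\sin k\varphi}k ,\qquad
F'=\partial_\varphi F .
\]
Remove the fictitious source. Give the aether spatial components
$\de F^i$, and add $s_1F'^i$ to its normal derivative. To leading order
$\nabla u$ changes by $(dl-s_1n)\otimes F'$. The terms of $t$ quadratic
in the wave are
\[
t(n,n)=\bigl(\tfrac12c_as_1^2+\tfrac14c_\om\bigr)|F'|^2
=c_as_1^2|F'|^2,\qquad
t(n,\partial_l)=c_as_1|F'|^2,
\]
with no angular components. The average of $|F'|^2$ over $\varphi$ is
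$r^2f^2$, which is spherically symmetric. We can therefore choose a smooth
$f$ for which these averages reproduce the fictitious source.

Since $F$ is tangent to the spheres and $c_\si=0$, the components
$W^{l\be}$ change only at order $\de$. Hence (\ref{eq:con}) acquires no
term of order $1/\de$. Its remaining new terms of order one are either
linear in the wave or derivatives with respect to $\varphi$. The error in
the constraints is thus a smooth periodic function of $\varphi$ with zero
mean, plus $O(\de)$.

To remove the periodic part, multiply the sphere metric by $1+\de^2f_1$
and add $\de f_{ij}$ to $K_{ij}$, with $f_{ij}$ trace free. At order one,
the only effects are to change ${}^{(3)}R$ by $-2\partial_\varphi^2f_1$
and the momentum constraint by $\partial_\varphi f_{li}$. Because the
error has zero mean, there are periodic $f_1$ and $f_{ij}$ that cancel it.

The remaining error is $O(\de)$ and is supported where the added dust has
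positive density. For small $\de$ it is absorbed exactly by adjusting the
density and velocity of that dust. The tilt is $|v|=O(\de)$, so the slice
is spacelike for all modes. The exterior, and with it $M$, is unchanged.
Scaling as before completes the proof of Theorem~2.

\section{Constraints on Lorentz violation}\label{sec:constraints}

\subsection{The observationally allowed region}

GW170817 gives $-3\times10^{-15}<s_2-1<7\times10^{-16}$~\cite{GW}. The
absence of gravitational \v{C}erenkov losses by cosmic rays is usually
summarized as $s_0^2,s_1^2\gtrsim1-10^{-15}$~\cite{EMS,Oost}. Pulsar timing
limits the preferred frame parameter $\al_1\simeq-4c_a$ to
$|\al_1|<2.4\times10^{-5}$, so that
$c_a<6\times10^{-6}$~\cite{Gupta,Kidnew}.

With $s_A=1$, each ratio in (\ref{eq:suff}) can then fall below one by at
most a few times $10^{-15}$. Corollary~1 therefore applies to every
allowed aether or Ho\v{r}ava theory with $c_a\gtrsim10^{-14}$. No upper
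limit on the unconstrained coupling $c_\om$ is needed.

The corollary also covers the special family discussed in~\cite{Review},
in which all modes travel at the speed of light. This family has
$c_3=-c_1$, $c_4=0$ and $c_2=c_1/(1-2c_1)$, and its energy is nonnegative
for all $0<c_1<1/2$.

\subsection{Bounds from the existence of a ground state}

Linear stability allows the speeds to be arbitrarily small, but
Theorem~2 does not. If $M$ is bounded below, (\ref{eq:sharp}) must hold.
Condition (S) is then satisfied between the two roots of
(\ref{eq:Delta}), the larger of which is
\[
\zeta_+=\tfrac14\Bigl[6\ep+c_a+c_a\ep
+\sqrt{(6\ep+c_a+c_a\ep)^2-32c_a\ep}\,\Bigr]<1-q^2 .
\]
Table~\ref{tab:bounds} collects the resulting bounds.

\begin{table}[htb]
\centering
\caption{Conditions for the energy to be bounded below in the presence of
matter. The entries of the middle column are jointly sufficient. Each
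entry of the last column is necessary.}\label{tab:bounds}
\medskip
\begin{tabular}{|c|c|c|}
\hline
Ratio & Sufficient & Necessary\\ \hline
$s_0^2/s_2^2$ & $\ge(2-c_a)/(2+c_a)$ & $\ge(1+2q)^2/9$\\
$s_1^2/s_2^2$ & $\ge1-c_a/2$ & $\ge1-\zeta_+$\\
$s_A^2/s_2^2$ & $\ge1-c_a$ & $\ge1-\zeta_+$\\ \hline
\end{tabular}
\end{table}

The first row shows that maximality cannot simply be dropped from the
theorem of~\cite{GJ}. For example, take $c_\si=0$ and $c_2=c_a/2\ll1$, so
that $s_0^2\simeq1/2$. The energy is nonnegative on maximal slices
orthogonal to the aether. It is unbounded below on orthogonal slices that
are not maximal.

Every necessary lower bound on a speed exceeds
$qs_2=(1+c_\theta/2)^{-1/2}$. In particular, the $n=2$ dispersion
coefficient of any species must satisfy
\begin{equation}\label{eq:f2}
f^{(2)}_A>-\frac{c_\theta}{2+c_\theta}.
\end{equation}
For $c_a\gtrsim2\times10^{-6}$, solar system tests force
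$c_2\simeq c_a$~\cite{Oost}. On that branch (\ref{eq:f2}) gives
$f^{(2)}_A\gtrsim-10^{-5}$. Threshold reactions do far better for photons,
electrons and protons. However, (\ref{eq:f2}) also holds for a dark
species that has only gravitational interactions with known matter.

These bounds become tighter as the couplings go to zero, since then
$q\to1$. \v{C}erenkov limits on the aether modes behave in the opposite
way, because the emission rate vanishes with the couplings. A slow mode
can hide from cosmic rays by being very weakly coupled, but it still
destroys the ground state.

\section{Conclusions and prospects}

Spacetimes with a dynamical aether have nonnegative energy whenever the
spin-2 graviton is the slowest excitation, and slightly beyond that range.
This supplies the theorem called for in~\cite{Review}, without the
restrictions on twist and expansion in~\cite{GJ}. The exact boundary of
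the positive energy region has been found for Ho\v{r}ava gravity with any
matter speeds, and for the aether model with $s_1,s_A\ge s_2$.

Some questions remain. For $s_1<s_2$ our sufficient and necessary
conditions do not meet, although the undecided window lies within
$q<s_1/s_2<1$ and closes at weak coupling. For matter slower than the
graviton, the bound in the aether model is shown to be sharp only when
(V) holds at $\zeta_+$. We have not treated slices with inner boundaries
or operators of higher dimension, and positive energy does not by itself
imply dynamical stability. Finally, the new bounds follow from demanding a
ground state and are not measurements.

\end{document}
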